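\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem*{theoLY}{Theorem (Li--Yau \cite{LY})}
\newtheorem*{theoA}{Theorem A.1}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The Li--Xu differential Harnack inequality]
{A short proof of the local Li--Xu differential Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local gradient estimate of J.~Li and X.~Xu for
positive solutions of the heat equation on a geodesic ball with $\Ric\ge-k$.
The quotient of the two sides of their global estimate satisfies a
differential inequality in which time does not appear explicitly, so one
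comparison with a function of the distance suffices. The same argument shows
that the error term decays exponentially in the radius. As an application, we
obtain a local parabolic Harnack inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction and main results}

Throughout, $(M^n,g)$ is a complete Riemannian manifold, $u$ is a smooth
positive solution of
\begin{equation}\label{heat}
\partial_tu=\Delta u,
\end{equation}
and $f=\ln u$. The subject begins with the following estimate.

\begin{theoLY}
If $\Ric\ge-k$ with $k\ge0$ and $u$ is defined on $M\times(0,T]$, then for
each constant $\alpha>1$,
\[
|\nabla f|^2-\alpha f_t\le\frac{n\alpha^2}{2t}+\frac{n\alpha^2k}{2(\alpha-1)}.
\]
In particular, $|\nabla f|^2-f_t\le\frac n{2t}$ when $k=0$.
\end{theoLY}

Davies \cite{D} halved the curvature term, but a constant $\alpha>1$ still
loses the leading term $\frac n{2t}$ at small times. Hamilton \cite{Ha} kept
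that term by taking $\alpha=e^{2kt}$, with a right-hand side that grows
exponentially in $t$. Li and Xu \cite{LX} found coefficients that behave well
for both small and large times:
\begin{equation}\label{coeff}
\alpha(t)=1+\frac{\sinh(kt)\cosh(kt)-kt}{\sinh^2(kt)},\qquad
\varphi(t)=\frac{nk}2\big[\coth(kt)+1\big].
\end{equation}
From now on $\alpha$ and $\varphi$ denote these functions, or their limits $1$
and $\frac n{2t}$ if $k=0$. Our purpose is to give a simpler proof of the main
theorem of \cite{LX}.

\begin{theo}[Li--Xu {\cite[Theorem 1.1]{LX}}]\label{main}
Suppose that $\Ric\ge-k$, $k\ge0$, on a geodesic ball $B_{2R}=B(O,2R)$, and
that $u>0$ solves \eqref{heat} on $B_{2R}\times(0,T]$, $0<T\le\infty$. Then,
with a constant $C=C(n)$,
\begin{equation}\label{local}
\sup_{B_R}\big(|\nabla f|^2-\alpha f_t-\varphi\big)\le
\frac{nC}{R^2}+\frac{nC\sqrt k}R\coth(\sqrt k\,R)+\frac{n^2C}{R^2\tanh(kt)}.
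\end{equation}
If the hypotheses hold on all of $M$, then
\begin{equation}\label{global}
|\nabla f|^2-\alpha f_t\le\varphi .
\end{equation}
\end{theo}

It turns out to be easier to prove a stronger statement, in which the error
is a factor independent of time.

\begin{theo}\label{strong}
Suppose that $\Ric\ge-k$, $k>0$, on $B(p,R)$, and that $u>0$ solves
\eqref{heat} on $B(p,R)\times(0,T]$. Then at the center $p$,
\begin{equation}\label{mult}
|\nabla f|^2-\alpha f_t\le
\varphi\,\coth^2\Big(\frac R{24}\sqrt{\frac kn}\,\Big).
\end{equation}
\end{theo}

\begin{rema}
Theorem \ref{strong} gives \eqref{local} with $C=576$ and without the first
two terms on the right. It also shows that the error is exponentially small
as $R\to\infty$, whereas the right side of \eqref{local} is of order $1/R$.
Munteanu \cite{M} obtained an improvement of this kind for the Cheng--Yau
estimate for harmonic functions. We do not know of an earlier statement of
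\eqref{mult}. The constant $24$ has not been optimized.
\end{rema}

The proof in \cite{LX} works with the difference
$|\nabla f|^2-\alpha f_t-\varphi$. It multiplies this by a cut-off function
and by an auxiliary weight $\tanh(kt)$, and solves a quadratic inequality at a
maximum point. The weight creates a remainder, whose sign is the subject of a
separate lemma \cite[Lemma 2.3]{LX}, and the resulting bound must then be
carried from the time of the maximum to the final time. The local estimates
for nonlinear equations in \cite{WZ,Lu} follow the same scheme. Qian \cite{Q}
extended the Li--Xu estimate to a family of coefficients. Chen, Yu and Zhao
\cite{CYZ} gave another proof of \eqref{global}. It is very short on closed
manifolds, while on noncompact ones it uses an auxiliary weight, a cut-off
function and a division into three cases.

There are also short semigroup proofs of global estimates, due to Baudoin and
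Garofalo \cite{BG} and to Bakry, Bolley and Gentil \cite{BBG}. The latter
refine work of Bakry and Qian \cite{BQ} and improve on \eqref{global}. These
arguments concern solutions $e^{t\Delta}u_0$ under a curvature bound on all of
$M$, and do not give \eqref{local}. For local Li--Yau type estimates obtained
by stochastic analysis, see \cite{AT,CW}.

We work instead with the quotient
\begin{equation}\label{Q}
Q=\frac{|\nabla f|^2-\alpha f_t}{\varphi}.
\end{equation}
The point is that, where $Q>1$, it satisfies a differential inequality
(Lemma \ref{evolution}) from which $\alpha$, $\varphi$ and $t$ have all
disappeared. Hence $Q$ cannot reach a suitable function of the distance
alone, and this is already \eqref{mult}. There is no auxiliary weight, no
remainder to control, and no passage from one time to another. The only
results we quote are Bochner's formula and the Laplacian comparison theorem.

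\begin{rema}
The coefficients \eqref{coeff}, and the differential equations they satisfy,
are due to Li and Xu. The use of Bochner's formula and the maximum principle
is that of Li and Yau, whose quantity $t(|\nabla f|^2-f_t)$ equals $\frac n2Q$
when $k=0$. Comparison with a function that blows up at the boundary goes back
to Keller \cite{K} and Osserman \cite{O}. See \cite[Section 3]{X} for such
functions in gradient estimates for harmonic functions. What we add is the
normalization \eqref{Q} for $k>0$, the inequality it satisfies, and the
matching barrier.
\end{rema}

Since $\varphi$ is proportional to $n$, estimate \eqref{mult} is simply
\eqref{global} with a larger dimension. The Harnack inequality
\cite[Theorem 1.3]{LX} therefore localizes with no change of form.

\begin{coro}\label{harnack}
Under the hypotheses of Theorem \ref{main}, with $k>0$, put
$N=n\coth^2\big(\frac R{24}\sqrt{k/n}\,\big)$. For $x_1,x_2\in B_{R/2}$ at
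distance $d$, and times $t_1<t_2$ in $(0,T]$,
\[
\frac{u(x_1,t_1)}{u(x_2,t_2)}\le
\Big(\frac{e^{2kt_2}-2kt_2-1}{e^{2kt_1}-2kt_1-1}\Big)^{N/4}
\exp\frac{(1+A)\,d^2}{4(t_2-t_1)},
\]
where $A=\big(t_2\coth(kt_2)-t_1\coth(kt_1)\big)/(t_2-t_1)$.
\end{coro}

Section \ref{sec gradient} proves Theorems \ref{strong} and \ref{main}, and
Section \ref{sec harnack} proves the corollary. The Appendix records the form
of the Laplacian comparison theorem that we use. The Perelman type inequality
in the second part of \cite{LX} is a separate result and is not treated here.

\section{\bf Li--Yau type gradient estimates on geodesic balls}
\label{sec gradient}

In the two lemmas $k>0$, and we write $a=\alpha-1$. The first lemma collects
what we need about the coefficients.

\begin{lemm}\label{coefficients}
For $t>0$,
\begin{gather}
\Big(\frac1\varphi\Big)'+\frac{2k}\varphi=\frac2n,\qquad
\Big(\frac\alpha\varphi\Big)'=\frac2n(2-\alpha),\label{ode}\\
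1\le\alpha\le2,\qquad\varphi\ge nk,\qquad a\varphi\ge\frac{nk}4.\label{bounds}
\end{gather}
\end{lemm}

\begin{proof}
With $s=kt$ we have $1/\varphi=(1-e^{-2s})/(nk)$, which gives the first
identity and $\varphi\ge nk$. Differentiating $a=\coth s-s/\sinh^2s$ gives
$\alpha'=2k(1-a\coth s)=2k\alpha-\frac4na\varphi$, and the second identity
follows by the product rule. Inserting $\tanh s\le s\le\sinh s$ in the formula
for $a$, we get
\[
\tanh s\ \ge\ a\ \ge\ \frac{\sinh s}{\cosh s+1}\ \ge\ \frac12\tanh s .
\]
Since $\varphi\ge\frac{nk}2\coth s$, the remaining bounds follow.
\end{proof}

Let $\cL=\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle-\partial_t$.

\begin{lemm}\label{evolution}
At every point where $\Ric\ge-k$ and $Q>1$,
\begin{equation}\label{LQ}
\cL Q\ge(Q-1)\Big(\frac14\,kQ+\frac12\sqrt{\frac{kQ}n}\,|\nabla f|\Big).
\end{equation}
\end{lemm}

\begin{proof}
Put $Y=|\nabla f|^2-f_t$, which equals $-\Delta f$ by \eqref{heat}.
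Differentiating this equation and using Bochner's formula, we have
\[
\cL f_t=0,\qquad
\cL|\nabla f|^2=2|\nabla^2f|^2+2\Ric(\nabla f,\nabla f)
\ge\frac2nY^2-2k|\nabla f|^2 .
\]
Hence, by \eqref{ode},
\begin{equation}\label{basic}
\cL Q\ge\frac2n\Big(\frac{Y^2}\varphi-|\nabla f|^2+(2-\alpha)f_t\Big)
=\frac2n\Big(\frac{Y^2}\varphi-2Y+\varphi Q\Big).
\end{equation}
Now $2Y\le\varphi Q+Y^2/(\varphi Q)$. Also $\alpha Y=\varphi Q+a|\nabla f|^2$
and $\alpha\le2$, so that $4Y^2\ge\varphi Q\,(\varphi Q+2a|\nabla f|^2)$.
Using these two inequalities in turn,
\[
\cL Q\ge\frac{2(Q-1)}n\cdot\frac{Y^2}{\varphi Q}
\ge\frac{Q-1}{2n}\big(\varphi Q+2a|\nabla f|^2\big).
\]
Finally, by the arithmetic-geometric mean inequality and \eqref{bounds},
\[
\varphi Q+2a|\nabla f|^2\ge\tfrac12\varphi Q+2\sqrt{a\varphi Q}\,|\nabla f|
\ge\tfrac12nkQ+\sqrt{nkQ}\,|\nabla f|.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{strong}]
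We may assume that $T<\infty$ and that $u$ is smooth and positive on
$\overline{B(p,R)}\times[0,T]$. Indeed, the general case follows by applying
this one to $u(x,t+\varepsilon)$ on $B(p,R-\varepsilon)$ and letting
$\varepsilon\to0$. Then $Q$ extends continuously to this compact set, with
$Q=0$ at $t=0$. On $B(p,R)$ define
\[
b=\coth^2\theta,\qquad\theta=\mu\,\frac{R^2-r^2}{2R},\qquad
\mu=\frac1{12}\sqrt{\frac kn},\qquad r=d(p,\cdot).
\]
We claim that $Q<b$ everywhere. At $p$ this gives \eqref{mult}.

Suppose not. Since $b>1$, and $b\to\infty$ as $r\to R$, there are a first time
$t_0>0$ and a point $y\in B(p,R)$ at which $Q=b$. Near $y$, replace $r^2$ by
the smooth function $w\ge r^2$ of Theorem A.1 (Calabi's trick). This does not
decrease $b$ and does not change $b(y)$. Thus $Q-b\le0$ near $y$ for
$t\le t_0$, with equality at $(y,t_0)$, and so
\begin{equation}\label{touch}
Q=b>1\quad\text{and}\quad\cL Q\le\cL b\qquad\text{at }(y,t_0).
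\end{equation}

We compute $\cL b$ at this point. Note that $\sqrt b\ge1$ and
$\sqrt b\ge1/\theta\ge2/(\mu R)$. Therefore Theorem A.1 gives
\[
|\nabla\theta|\le\mu,\qquad
-\Delta\theta\le\frac{n\mu}R+\mu\sqrt{nk}
\le\Big(\frac{n\mu^2}2+\frac k{12}\Big)\sqrt b .
\]
Since $\frac{db}{d\theta}=-2(b-1)\sqrt b$ and
$\frac{d^2b}{d\theta^2}=(b-1)(6b-2)$, it follows that
\begin{align*}
\cL b&\le(b-1)\Big[\Big(6\mu^2+n\mu^2+\frac k6\Big)b
+4\mu\sqrt b\,|\nabla f|\Big]\\
&\le(b-1)\Big(\frac{31}{144}\,kb+\frac13\sqrt{\frac{kb}n}\,|\nabla f|\Big).
\end{align*}
As $\frac{31}{144}<\frac14$ and $\frac13<\frac12$, Lemma \ref{evolution} gives
$\cL b<\cL Q$, contradicting \eqref{touch}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $k>0$ and $p\in B_R$, so that $B(p,R)\subset B_{2R}$. We have
$\coth^2z-1=1/\sinh^2z\le1/z^2$ and $\varphi\le nk\coth(kt)$. Hence
\eqref{mult} gives, at $p$,
\[
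|\nabla f|^2-\alpha f_t-\varphi\le\frac{576\,n\,\varphi}{kR^2}
\le\frac{576\,n^2}{R^2\tanh(kt)} .
\]
This implies \eqref{local}, and \eqref{global} follows as $R\to\infty$. When
$k=0$, the right side of \eqref{local} is infinite, and \eqref{global} follows
by applying it with $k>0$ and letting $k\to0$.
\end{proof}

\begin{rema}
On a closed manifold one can stop at \eqref{basic}. It gives
$\cL Q\ge\frac2n\varphi\,(Q-1)$, so $Q\le1$ by the maximum principle. The
identities \eqref{ode} and the positivity of $\varphi$ persist for $k<0$.
Thus this argument also covers the case of positive Ricci curvature noted in
\cite[Remark 1.1]{LX}.
\end{rema}

\section{\bf A local Harnack inequality}\label{sec harnack}

We integrate along a space-time path, as in \cite{LY,LX}.

\begin{proof}[\bf Proof of Corollary \ref{harnack}]
Let $\gamma:[t_1,t_2]\to M$ be a minimizing geodesic from $x_1$ to $x_2$. It
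has speed $d/(t_2-t_1)$ and stays in $B_R$, where
$|\nabla f|^2-\alpha f_t\le N\varphi/n$ by Theorem \ref{strong}. Thus
\[
-\frac d{dt}f(\gamma(t),t)
\le\frac{N\varphi}{n\alpha}-\frac{|\nabla f|^2}\alpha+|\nabla f|\,|\dot\gamma|
\le\frac{N\varphi}{n\alpha}+\frac{\alpha\,d^2}{4(t_2-t_1)^2}.
\]
By \eqref{coeff}, $\alpha=\big(t+t\coth(kt)\big)'$ and
$\varphi/\alpha=\frac n4\big(\ln(e^{2kt}-2kt-1)\big)'$. Integrate over
$[t_1,t_2]$ and exponentiate.
\end{proof}

\section{\bf Appendix}

The following is a standard form of the Laplacian comparison theorem, valid
also on the cut locus. See Calabi \cite{Ca} and \cite[Chapter I]{SY}.

\begin{theoA}
Let $\Ric\ge-k$, $k>0$, on $B(p,R)$, and let $r=d(p,\cdot)$. Near each
$y\in B(p,R)$ there is a smooth function $w\ge r^2$ such that, at $y$,
\[
w=r^2,\qquad|\nabla w|=2r,\qquad\Delta w\le2n+2r\sqrt{nk}.
\]
\end{theoA}

Explicitly, for $y=p$ take $w=r^2$. Otherwise let $\gamma$ be a unit-speed
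minimizing geodesic from $p$ to $y$. For $0<\delta<r(y)$, the function
$\tilde r=\delta+d(\gamma(\delta),\cdot)\ge r$ is smooth near $y$. At $y$ it
satisfies $\tilde r=r$, $|\nabla\tilde r|=1$ and, by the usual comparison
along $\gamma$,
\[
\Delta\tilde r\le\frac{n-1}{r-\delta}+\sqrt{(n-1)k}.
\]
Since $\sqrt{(n-1)k}<\sqrt{nk}$, the function $w=\tilde r^2$ has the stated
properties when $\delta$ is small.

\end{document}
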